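\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathscr G}
\newcommand{\KK}{\mathcal K}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\soc}{soc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title[Inverse semigroups and global crossed products]{On inverse semigroup $C^*$-algebras and global crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Milan and Steinberg proved that the $C^*$-algebra of an inverse semigroup with a locally idempotent pure homomorphism to a group $G$ is Morita equivalent to a crossed product $C_0(Y)\rtimes G$, provided that a condition of Khoshkam and Skandalis holds at every element of $G$. We show that, if $G$ is replaced by $\ZZ\wr G$, the condition may fail on any sparse subset of $G$, and in particular on any locally finite subgroup. At the level of groupoids no other subgroup can be exempted, whichever discrete group acts. We also construct an $E$-unitary inverse monoid with maximal group image $\ZZ$ whose $C^*$-algebra is not Morita equivalent to any crossed product of a commutative $C^*$-algebra by a countable group. A second example has a universal groupoid that is not equivalent to an action of any second countable locally compact group.
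\end{abstract}
\maketitle

\section{Introduction}
An $E$-unitary inverse semigroup $S$ is built from a semilattice and a partial action of its maximal group image $G$. Its $C^*$-algebra has the same structure: Milan and Steinberg~\cite{MS} showed that the universal groupoid $\GG(S)$ is the groupoid of a partial action of $G$, so that $C^*(S)$ is a partial crossed product. Since more tools are available for global actions, one would like to know when $C^*(S)$ is Morita equivalent to an ordinary crossed product $C_0(Y)\rtimes\Gamma$.

Khoshkam and Skandalis~\cite{KS} found a sufficient condition, now called the KS condition. It requires certain downsets of $S$ lying over each $g\in G$ to be finitely generated. Milan and Steinberg extended their result to locally idempotent pure homomorphisms~\cite[Theorem~6.14]{MS}. Without the KS condition one still has Abadie's Morita enveloping action~\cite{Abadie}, which Li used to compute $K$-theory~\cite{Li}, but its coefficient algebra is noncommutative. Li also points out monoids for which the related Toeplitz condition fails for every group embedding. More recently, Buss and Kranz~\cite{BK} found Hausdorff \'etale groupoids that do not come from partial actions at all. These results do not decide whether the KS condition can be avoided by changing the acting group, or by using a Morita equivalence of $C^*$-algebras that ignores the groupoid. We consider both possibilities here. Only actions of groups are discussed, as $\GG(S)$ comes from an action of an inverse semigroup by definition.

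In Section~3 we weaken the hypothesis of the theorem of Milan and Steinberg for a locally idempotent pure homomorphism $S\to G$ to a group. Suppose that the set of elements of $G$ at which the KS condition fails contains no infinite simple path with steps in a finite set. Theorem~\ref{positive} then shows that $\GG(S)$ is Morita equivalent to a global action of the wreath product $\ZZ\wr G$. This gives crossed product descriptions of the full, reduced and tight algebras. In particular, the KS condition need only be checked outside a locally finite subgroup.

In Section~4 we show that some hypothesis is needed even for abstract Morita equivalence of $C^*$-algebras. We give an $E$-unitary inverse monoid with maximal group image $\ZZ$ whose $C^*$-algebra is of type~I and is not Morita equivalent to $C_0(Y)\rtimes\Gamma$ or $C_0(Y)\rtimes_r\Gamma$ for any countable group $\Gamma$. For reduced algebras, $\ZZ$ can be replaced by any group with an element of infinite order (Corollary~\ref{anyG}).

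Torsion groups are treated in Section~5, and this completes the proof of our main result, Theorem~\ref{main}. It states that the KS condition can be waived on a subgroup $H\leq G$, without ever losing the equivalence of $\GG(S)$ with a global action of a discrete group, if and only if $H$ is locally finite. The same dichotomy holds for reduced $C^*$-algebras when the torsion subgroups of $G$ are locally finite, for instance when $G$ is linear, solvable or hyperbolic.

The final section concerns locally compact acting groups, which are allowed in~\cite{KS}. A Lie group suffices for the example of Section~4. However, we give an $E$-unitary inverse monoid with abelian maximal group image whose universal groupoid is not equivalent to an action of any locally compact group.

\section{Preliminaries}
Semigroups and discrete groups are assumed countable. Locally compact spaces and groups are Hausdorff and second countable. A group action is global unless it is called partial.

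Let $S$ be an inverse semigroup with semilattice of idempotents $E$ and maximal group homomorphism $\sigma$. We write $\wh E$ for the space of filters on $E$, and $D(e)$ for the compact open set of filters containing $e$. The universal groupoid $\GG(S)$ consists of the germs $[s,x]$ with $x\in D(s^*s)$. It is covered by the compact open sets $(s,D(s^*s))=\{[s,x]\mid x\in D(s^*s)\}$, and its full and reduced algebras are $C^*(S)$ and $C^*_r(S)$~\cite{Paterson}. Domain and range maps are denoted by $d$ and $r$. If $S$ is $E$-unitary with maximal group image $G$, then $[s,x]\mapsto(\sigma(s),x)$ identifies $\GG(S)$ with the groupoid of a partial action of $G$ on $\wh E$~\cite[Theorem~3.2]{MS}.

If $S$ has a zero, let $\GG_c(S)$ be the reduction of $\GG(S)$ to the proper filters. The tight groupoid of~\cite{Exel} is a further reduction to a closed invariant set. An \emph{idempotent pure partial homomorphism} is a map $\theta\colon S\setminus\{0\}\to G$ such that $\theta\inv(1)=E\setminus\{0\}$ and $\theta(st)=\theta(s)\theta(t)$ whenever $st\neq0$. When one exists, $S$ is called \emph{strongly $0$-$E$-unitary}. As in~\cite[Sections~5 and~6]{MS}, the semigroup
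\[S_G=\{(s,\theta(s))\mid s\neq0\}\cup(\{0\}\times G)\subseteq S\times G\]
is then $E$-unitary with maximal group image $G$. The filter containing $(0,1)$ is an isolated fixed point with isotropy group $G$, so
\begin{equation}\label{cover}
\GG(S_G)\cong\GG_c(S)\sqcup G.
\end{equation}

A \emph{cocycle} $\rho\colon\GG\to\Gamma$ is a continuous homomorphism from a groupoid to a locally compact group. Put
\[\ov\rho=(r,\rho,d)\colon\GG\to\GG^0\times\Gamma\times\GG^0.\]
We call $\rho$ \emph{faithful} if $\ov\rho$ is injective, and \emph{proper} if $\ov\rho$ is a proper map. Both properties pass to reductions to closed subsets of $\GG^0$.

Morita equivalence of groupoids means equivalence in the sense of~\cite{MRW}. It implies Morita equivalence of the full and of the reduced $C^*$-algebras~\cite{MRW,SW}. The next proposition is the cocycle theorem of Khoshkam and Skandalis together with its routine converse; compare~\cite[Section~2]{BK}.

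\begin{Prop}\label{criterion}
Let $\GG$ be a second countable Hausdorff \'etale groupoid with totally disconnected unit space, and let $\Gamma$ be a locally compact group. Then $\GG$ is Morita equivalent to $\Gamma\ltimes Y$ for some locally compact $\Gamma$-space $Y$ if and only if there is a faithful proper cocycle $\GG\to\Gamma$.
\end{Prop}
\begin{proof}
By~\cite[Theorem~1.8]{KS}, a cocycle $\rho$ yields such an equivalence if $\ov\rho$ is injective and closed and the map $(h,\gamma)\mapsto(h\rho(\gamma),d(\gamma))$ is open on $\Gamma\times\GG$. The last condition holds because $d$ is open, and a proper $\ov\rho$ is closed.

Conversely, an equivalence provides a locally compact space $Z$ with commuting free and proper actions of $\Gamma$ on the left and $\GG$ on the right. The anchor map $Z\to\GG^0$ is an open surjection whose fibres are the $\Gamma$-orbits. A continuous open surjection from a complete metric space onto a zero-dimensional paracompact space has a continuous section~\cite{Michael}. Let $\tau$ be one, and define $\rho$ by $\tau(r(\gamma))\gamma=\rho(\gamma)\tau(d(\gamma))$. This is a homomorphism, and it is continuous because $\Gamma$ acts freely and properly. It is faithful because $\GG$ acts freely. If $K\subseteq\GG^0$ and $C\subseteq\Gamma$ are compact and $\ov\rho(\gamma)\in K\times C\times K$, then $\tau(K)\gamma$ meets $C\tau(K)$. As $\GG$ acts properly, $\rho$ is proper.
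\end{proof}

\section{Weakening the Khoshkam-Skandalis condition}
Throughout this section $\p\colon S\to G$ is a \emph{locally idempotent pure} homomorphism to a discrete group. This means that $eSe\cap\p\inv(1)\subseteq E$ for all $e\in E$.

\begin{Def}
The \emph{defect set} $\Delta(\p)$ consists of those $g\in G$ such that, for some $e,f\in E$, the downset $eSf\cap\p\inv(g)$ is not finitely generated. A subset $B\subseteq G$ is \emph{sparse} if, for each finite $F\subseteq G$, the graph on $B$ in which $g$ is joined to $h$ when $g\inv h\in F\cup F\inv$ has only finite components.
\end{Def}

The KS condition says that $\Delta(\p)=\emptyset$. Finite sets and subsets of locally finite subgroups are sparse, as is $\{\pm n^2\mid n\geq1\}\subseteq\ZZ$.

Put $\GG=\GG(S)$ and $X=\wh E$, and define a cocycle $c\colon\GG\to G$ by $c[s,x]=\p(s)$. The failure of $c$ to be proper is recorded by
\[\partial=\ov{\ov c(\GG)}\setminus\ov c(\GG)\subseteq X\times G\times X.\]
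Our plan is to add a second coordinate to $c$ that tends to infinity near $\partial$. For $s\in S$, let $C_s=D(ss^*)\times\{\p(s)\}\times D(s^*s)$.

\begin{Lemma}\label{boxes}
One has $\ov c\inv(C_s)=(s,D(s^*s))$. Consequently $c$ is faithful, $\GG$ is Hausdorff and $\partial$ is closed. Moreover, $\ov c\inv(K\times\{g\}\times\{x\})$ is finite whenever $K\subseteq X$ is compact.
\end{Lemma}
\begin{proof}
Suppose that $\gamma=[t,x]$ and $\ov c(\gamma)\in C_s$, and put $e=s^*s$. Then $[s^*,r(\gamma)]\gamma=[s^*te,x]$. This is a unit because $s^*te\in eSe\cap\p\inv(1)$. Hence $\gamma=[s,x]$, which proves the equality. It follows that $\ov c$ is injective, so $\GG$ is Hausdorff.

The open sets $C_s$ cover $\ov c(\GG)$, and each meets it in a compact set. Thus $\partial=\ov{\ov c(\GG)}\setminus\bigcup_sC_s$ is closed.

Finally, suppose that $\gamma$ and $\gamma'$ have the same domain and the same image under $c$, and that their ranges lie in $D(e)$. Then $\ov c(\gamma'\gamma\inv)\in C_e$, so $\gamma=\gamma'$. Finitely many sets $D(e)$ cover $K$.
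\end{proof}

\begin{Lemma}\label{defect}
If $(y,g,x)\in\partial$ and $d(\gamma)=x$, then $gc(\gamma)\inv\in\Delta(\p)$.
\end{Lemma}
\begin{proof}
Write $\gamma=[s,x]$ and choose arrows with $\ov c(\gamma_n)\to(y,g,x)$. Then
\[\ov c(\gamma_n[s,d(\gamma_n)]\inv)\to(y,gc(\gamma)\inv,r(\gamma)).\]
If this limit were $\ov c(\eta)$, then $(y,g,x)$ would be $\ov c(\eta\gamma)$. So the limit belongs to $\partial$, and it suffices to show that the middle entry $g$ of any $(y,g,x)\in\partial$ lies in $\Delta(\p)$.

Choose $e,f$ with $y\in D(e)$ and $x\in D(f)$, and suppose that $s_1,\dots,s_n$ generate $eSf\cap\p\inv(g)$. An arrow $[t,z]$ that $\ov c$ maps into $D(e)\times\{g\}\times D(f)$ equals $[etf,z]$, and hence equals some $[s_i,z]$. So $\ov c(\GG)$ meets this neighborhood of $(y,g,x)$ in a compact set, which contradicts $(y,g,x)\in\partial$.
\end{proof}

We regard the group ring $\ZZ G$ as a discrete left $G$-module, so that $\ZZ\wr G=\ZZ G\rtimes G$.

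\begin{Lemma}\label{separate}
Suppose that $\Delta(\p)$ is sparse. Let $K\subseteq\GG$ be compact open and let $(y,g,x)\in\partial$. Then there is a locally constant function $f\colon X\to\ZZ G$, with all coefficients in $\{0,1\}$, such that $f(y)\neq gf(x)$ and
\begin{equation}\label{equivariant}
f(r(\gamma))=c(\gamma)f(d(\gamma))\qquad(\gamma\in K).
\end{equation}
\end{Lemma}
\begin{proof}
We may assume $K=K\inv$. Let $\mathscr H$ be the open subgroupoid $X\cup\bigcup_nK^n$. By Lemma~\ref{defect}, the elements $gc(\gamma)\inv$ with $\gamma\in\mathscr Hx$ lie in a single component of the graph on $\Delta(\p)$ determined by the finite set $c(K)$. Hence $c(\mathscr Hx)$ is finite. Since $r(\mathscr Hx)\subseteq r(K)\cup\{x\}$, Lemma~\ref{boxes} shows that $\mathscr Hx$ is finite.

Choose a compact open set $U$ with $\mathscr Hx\subseteq U\subseteq\mathscr H$. Neither of the compact sets
\[KU\setminus U,\qquad\{\gamma\in U\mid r(\gamma)=y,\ c(\gamma)=g\}\]
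contains an arrow with domain $x$. Let $V\subseteq U\cap X$ be a compact open neighborhood of $x$ that misses the images of both under $d$. Then $V\subseteq UV$ and $KUV\subseteq UV$. Therefore $\mathscr HV=UV$, and this set is compact open.

Let $f(z)$ be the sum of the elements of the finite set
\[\{c(\gamma)\mid\gamma\in\mathscr HV,\ r(\gamma)=z\}.\]
The coefficient of $h\in G$ in $f$ is the indicator function of the compact open set $r(\mathscr HV\cap c\inv(h))$, which is empty for all but finitely many $h$. So $f$ is locally constant. It satisfies \eqref{equivariant} because $\mathscr HV$ is invariant under left multiplication by $\mathscr H$. Finally, $g$ occurs in $gf(x)$, but by the choice of $V$ it does not occur in $f(y)$.
\end{proof}

We now add up the coboundaries of these functions. Summing coboundaries is a familiar way to produce a proper cocycle, for instance in proving the Haagerup property for amenable groups.

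\begin{Thm}\label{positive}
Let $\p\colon S\to G$ be a locally idempotent pure homomorphism from a countable inverse semigroup to a countable group, and suppose that $\Delta(\p)$ is sparse. Put $\Gamma=\ZZ\wr G$. Then there is a locally compact $\Gamma$-space $Y$ such that $\GG(S)$ is Morita equivalent to $\Gamma\ltimes Y$. Consequently $C^*(S)$ is Morita equivalent to $C_0(Y)\rtimes\Gamma$, and $C^*_r(S)$ is Morita equivalent to $C_0(Y)\rtimes_r\Gamma$.
\end{Thm}
\begin{proof}
Write $\GG$ as an increasing union of compact open sets $K_m$, and the closed set $\partial$ as an increasing union of compact sets $\partial_m$. Say that $f$ \emph{detects} $(y,g,x)$ if $f(y)\neq gf(x)$. This is an open condition on the triple. So for each $m$, Lemma~\ref{separate} gives finitely many functions that satisfy \eqref{equivariant} on $K_m$ and together detect all of $\partial_m$. Concatenate these lists to obtain $f_1,f_2,\dots$. Every point of $\partial$ is detected by $f_n$ for infinitely many $n$. Put
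\[b_n(\gamma)=f_n(r(\gamma))-c(\gamma)f_n(d(\gamma)),\qquad b=\sum_n3^nb_n.\]
Only finitely many terms are non-zero on each $K_m$, so $b\colon\GG\to\ZZ G$ is locally constant. It satisfies $b(\gamma\eta)=b(\gamma)+c(\gamma)b(\eta)$. Thus $\rho=(b,c)$ is a cocycle into $\Gamma$, and it is faithful because $c$ is.

To see that $\rho$ is proper, it suffices to show that a sequence $\gamma_i$ converges whenever $\rho(\gamma_i)$ is constant and $\ov c(\gamma_i)$ has a limit $(y,g,x)$. The coefficients of each $b_n(\gamma_i)$ lie in $\{-1,0,1\}$. By uniqueness of balanced ternary expansions, $b_n(\gamma_i)$ is independent of $i$ for every $n$. Hence there is $n_0$ with $b_n(\gamma_i)=0$ for all $n\geq n_0$ and all $i$. Letting $i\to\infty$, we find that no $f_n$ with $n\geq n_0$ detects $(y,g,x)$. So $(y,g,x)\notin\partial$, and therefore it belongs to some $C_s$. By Lemma~\ref{boxes}, $\gamma_i=[s,d(\gamma_i)]$ for large $i$, and this converges to $[s,x]$. Proposition~\ref{criterion} completes the proof.
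\end{proof}

If $\Delta(\p)$ is empty, then so is $\partial$. No functions $f_n$ are then needed and $\rho$ takes values in $G$, which recovers~\cite[Theorem~6.14]{MS} for group targets.

In general the group must be changed. Let $E$ be an infinite antichain with a top $1$ and a bottom adjoined. Let $S$ be $E\times\ZZ/2$ with the non-identity element over $1$ removed. In $\GG(S)$, units with isotropy $\ZZ/2$ converge to a unit with trivial isotropy. This cannot happen in a groupoid equivalent to an action of $\ZZ/2$, whose fixed set is closed.

For an idempotent pure partial homomorphism $\theta$, define $\Delta(\theta)$ in the same way, using downsets of $S\setminus\{0\}$. It equals the defect set of $S_G\to G$. Restricting $\rho$ to closed invariant sets gives the following corollary.

\begin{Cor}
Let $S$ be strongly $0$-$E$-unitary, with an idempotent pure partial homomorphism $\theta$ to $G$ such that $\Delta(\theta)$ is sparse. Then $\GG_c(S)$ and the tight groupoid of $S$ are each Morita equivalent to an action of $\ZZ\wr G$ on a locally compact space. Their full and reduced $C^*$-algebras are Morita equivalent to the corresponding crossed products.
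\end{Cor}

\section{An obstruction at the level of $C^*$-algebras}
To rule out every Morita equivalence with a crossed product, we must recover information about an action from its $C^*$-algebra alone. We begin with three general lemmas.

Let a discrete group $\Gamma$ act on a locally compact space $Y$. Write $\Gamma_y$ for the stabilizer of $y$, $\lambda_y$ for the regular representation at $y$ on $\ell^2(\Gamma)$, and $u_g$ for the canonical unitaries. If the full or the reduced crossed product is nuclear, then the action is amenable and the two coincide~\cite[Section~5.6]{BO}.

The \emph{socle} $\soc B$ of a $C^*$-algebra $B$ is the closed sum of its ideals that are isomorphic to the compact operators on some Hilbert space. Both $\soc B$ and its annihilator $(\soc B)^\perp$ are preserved by Morita equivalence.

\begin{Lemma}\label{socle}
Let $B=C_0(Y)\rtimes_r\Gamma$, and let $Y_s$ be the set of isolated points of $Y$ with finite stabilizer. Then $\soc B=C_0(Y_s)\rtimes_r\Gamma$ and $B/(\soc B)^\perp\cong C_0(\ov{Y_s})\rtimes_r\Gamma$.
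\end{Lemma}
\begin{proof}
Clearly $C_0(Y_s)\rtimes_r\Gamma\subseteq\soc B$. Let $J\neq0$ be an ideal isomorphic to the compact operators, and let $\pi$ be the corresponding irreducible representation of $B$. The set $W=\{y\mid\lambda_y(J)\neq0\}$ is non-empty, invariant and open. If $y\in W$, then $\lambda_y$ contains $\pi$, so $\pi|_{C_0(Y)}$ is a direct sum of evaluations at points of $\Gamma y$. Hence $W$ is a single orbit. By the Baire category theorem its points are isolated.

The ideal $C_0(W)\rtimes_r\Gamma\cong C^*_r(\Gamma_y)\otimes\KK(\ell^2W)$ acts non-degenerately in $\lambda_y$. It therefore meets the simple ideal $J$, and so contains it. Thus $C^*_r(\Gamma_y)$ has a non-zero ideal isomorphic to the compact operators. This ideal is finite dimensional because $C^*_r(\Gamma_y)$ has a faithful trace. Then $\ell^2(\Gamma_y)$ has a non-zero finite dimensional invariant subspace, so $\Gamma_y$ is finite. This proves the first assertion.

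It follows that $x\in(\soc B)^\perp$ if and only if $\lambda_y(x)=0$ for all $y\in Y_s$, or equivalently for all $y\in\ov{Y_s}$.
\end{proof}

Suppose now that $B=C_0(Y)\rtimes\Gamma$ is of type~I. By Gootman's theorem~\cite{Gootman}, the orbit space is $T_0$ and the stabilizers are of type~I. So the stabilizers are virtually abelian~\cite{Thoma}, and we have the following standard description of the spectrum $\wh B$~\cite[Chapters~6 and~8]{Williams}.

The orbits are locally closed and discrete. Each $\pi\in\wh B$ is induced from a finite dimensional irreducible representation $\tau$ of some $\Gamma_y$, and the orbit $q(\pi)=\Gamma y$ is determined by $\pi$. The representation $\pi$ acts on $\bigoplus_{z\in\Gamma y}H_z$, where $\dim H_z=\dim\tau$. Functions act by multiplication, and $u_gH_z=H_{gz}$. Induction is a homeomorphism of $\wh{\Gamma_y}$ onto $q\inv(\Gamma y)$.

For an invariant set $Z\subseteq Y$, write $q\inv(Z)$ for the union of the fibres over the orbits in $Z$. We call such sets \emph{saturated}.

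\begin{Lemma}\label{closure}
If $B$ is of type~I and $Z\subseteq Y$ is invariant, then $\ov{q\inv(Z)}=q\inv(\ov Z)$. In particular, $Z$ is closed (or open) if and only if $q\inv(Z)$ is.
\end{Lemma}
\begin{proof}
The set $q\inv(\ov Z)$ is the spectrum of the quotient $C_0(\ov Z)\rtimes\Gamma$. By amenability, the representations $\lambda_z$ with $z\in Z$ are jointly faithful on this quotient. Each $\lambda_z$ is induced from the regular representation of $\Gamma_z$, so it is weakly contained in $q\inv(\Gamma z)$.
\end{proof}

We shall twice use the fact that a non-trivial compact connected group, embedded topologically in a circle, fills the circle. This holds because a closed arc is not homogeneous.

\begin{Lemma}\label{circle}
Let $\Lambda$ be a virtually abelian group with an element of infinite order. If $\wh\Lambda$ embeds topologically in a circle, then the embedding is onto and $\Lambda\cong\ZZ$.
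\end{Lemma}
\begin{proof}
Choose an abelian normal subgroup $\Lambda_0$ of finite index $m$ and a non-zero homomorphism $\mu\colon\Lambda_0\to\RR$. Let $\rho_t$ be the representation of $\Lambda$ on $\mathbb C^m$ induced from $e^{it\mu}$. It depends continuously on $t$. Also $\rho_0$ is the regular representation of $\Lambda/\Lambda_0$, whose invariant vectors are the multiples of one unit vector $\xi$.

Suppose that $\mu$ is not invariant under conjugation by $\Lambda$. Then neither is $e^{it\mu}$ for small $t>0$, so $\rho_t$ has no one-dimensional subrepresentation. Choose a projection $P_t$ onto an irreducible subrepresentation of $\rho_t$ with $\|P_t\xi\|^2\geq1/m$. Along a sequence $t\to0$, these converge to a projection $P$ that commutes with $\rho_0$, has rank at least $2$ and does not kill $\xi$. Thus $P\rho_0$ contains both the trivial representation and a non-trivial irreducible one. Both are limits of the sequence $P_t\rho_t$ in the Hausdorff space $\wh\Lambda$, which is impossible.

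So $\mu$ is invariant. Composing it with the transfer $\Lambda\to\Lambda_0$ gives a homomorphism $\Lambda\to\RR$ that extends $m\mu$. Hence the identity component of the compact group $\operatorname{Hom}(\Lambda,\TT)\subseteq\wh\Lambda$ is non-trivial, and so fills the circle. Therefore $\Lambda$ is abelian with dual group $\TT$.
\end{proof}

We turn to the example. Let $E=\{0,1\}\cup\{e_{k,n}\mid k\geq1,\ n\in\ZZ\}$ be the semilattice with zero $0$, identity $1$ and
\[e_{k,n}e_{k,m}=e_{k,\max(n,m)},\qquad e_{k,n}e_{l,m}=0\quad(k\neq l).\]
The group $\ZZ$ acts on $E$ by translating the second index. Put
\[L=\{(e,m)\in E\rtimes\ZZ\mid e\neq1\text{ or $m$ is even}\}.\]
This is an $E$-unitary inverse monoid with maximal group image $\ZZ$. Its Rees quotient $L_0$ by $\{0\}\times\ZZ$ is strongly $0$-$E$-unitary, and $L\cong(L_0)_\ZZ$.

The proper filters on $E$ are $p=\{1\}$, the principal filters $(k,n)=e_{k,n}^\uparrow$, and the unions $(k,\infty)=\bigcup_ne_{k,n}^\uparrow$. They form the one-point compactification
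\[X=\{p\}\cup\bigsqcup_{k\geq1}\{k\}\times(\ZZ\cup\{\infty\}).\]
Here $(k,n)$ tends to $(k,\infty)$ as $n\to+\infty$, and to $p$ as $n\to-\infty$. The groupoid $\GG_c(L_0)$ is obtained from the translation groupoid $\ZZ\ltimes X$ by deleting the arrows $(m,p)$ with $m$ odd. It is amenable. Let $A$ be its $C^*$-algebra, and let $u\in A$ be the unitary given by $(1,2)\in L$.

Let $\pi_k$ be the representation of $A$ on $\ell^2(\{k\}\times\ZZ)$. The union of these free orbits is open and dense, so it gives an essential ideal $\bigoplus_k\KK(\ell^2\ZZ)$, which is $\soc A$. The quotient is the algebra of a bundle of abelian groups, with fibre $\ZZ$ at $(k,\infty)$ and $2\ZZ$ at $p$. So $A$ is of type~I and has the following property.
\begin{enumerate}
\item[(A1)] $A/\soc A=C(T)$, where the compact space $T$ is the disjoint union of a circle $T_0$ and clopen circles $T_1,T_2,\dots$. The function $u$ has degree $1$ on $T_0$ and degree $2$ on every other $T_k$.
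\end{enumerate}
The algebra $\pi_k(A)$ is generated by the compact operators, the square of the bilateral shift, and the unilateral shift on the non-negative integers. Taking symbols at $-\infty$ and $+\infty$ gives $\pi_k(A)/\KK\cong C(T_0)\oplus C(T_k)$. The operator $\pi_k(u(1-e_{k,0})+e_{k,0})$ has symbol $(z,1)$ and index $2$. Hence:
\begin{enumerate}
\item[(A2)] In $\wh A=\{\pi_1,\pi_2,\dots\}\cup T$, the set $\{\pi_k\}\cup T_k$ is open, and the closure of $\{\pi_k\}$ is $\{\pi_k\}\cup T_k\cup T_0$.
\item[(A3)] The subquotient of $A$ with spectrum $\{\pi_k\}\cup T_0$ is an extension of $C(T_0)$ by $\KK$ with non-zero index map.
\end{enumerate}

\begin{Thm}\label{nocross}
The algebra $A$ is not Morita equivalent to $C_0(Y)\rtimes\Gamma$ or to $C_0(Y)\rtimes_r\Gamma$ for any action of a countable group $\Gamma$ on a locally compact space $Y$.
\end{Thm}
\begin{proof}
Suppose that $B$ is such a crossed product. It is of type~I, so it is both the full and the reduced one. Identify $\wh B$ with $\wh A$ through the Morita equivalence.

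By Lemma~\ref{socle}, the set $\{\pi_1,\pi_2,\dots\}$ is saturated, and each orbit $\Omega_k=q(\pi_k)$ consists of isolated points with finite stabilizer. Write $j\sim k$ if $\Omega_j=\Omega_k$. The classes of this relation are finite. By (A2) and Lemma~\ref{closure},
\[q\inv(\ov{\Omega_k})=T_0\cup\bigcup_{j\sim k}(\{\pi_j\}\cup T_j).\]
Intersecting two distinct sets of this form shows that $T_0$ is saturated. Hence so is $\bigcup_{j\sim k}T_j$. We obtain closed invariant sets $Y_0$ and $Y_k$ with
\[q\inv(Y_0)=T_0,\qquad q\inv(Y_k)=\bigcup_{j\sim k}T_j,\qquad\ov{\Omega_k}=\Omega_k\sqcup Y_k\sqcup Y_0.\]
The sets $W_k=\Omega_k\cup Y_k$ are open, and the distinct ones partition $Y\setminus Y_0$.

Put $B_k=C_0(\Omega_k\cup Y_0)\rtimes\Gamma$. Its image under $\pi_k$ is the subquotient of $B$ with spectrum $\{\pi_k\}\cup T_0$. By (A3) and Morita invariance, the extension
\begin{equation}\label{ext}
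0\to\KK\to\pi_k(B_k)\to C_0(Y_0)\rtimes\Gamma\to0
\end{equation}
has non-zero index map.

\begin{claim}
The set $Y_0$ is a single orbit $\Gamma y_0$, and $\Gamma_{y_0}=\langle\alpha\rangle$ is infinite cyclic.
\end{claim}
\begin{proof}[Proof of claim]
By \eqref{ext}, there is a matrix $x$ over $B_1$ such that $1+\pi_1(x)$ is Fredholm of non-zero index. After a small perturbation, $x=\sum_{g\in F}f_gu_g$, where $F=F\inv$ is finite and the $f_g$ have compact support. Let $K\subseteq\Omega_1\cup Y_0$ be a compact set containing $\operatorname{supp}f_g$ and $g\inv\operatorname{supp}f_g$ for all $g\in F$.

Form a graph on $K\cap\Omega_1$ by joining $z$ to $gz$ for $g\in F$. If all its components were finite, then $1+\pi_1(x)$ would be a direct sum of finite square matrices and an identity operator, and its index would be zero. So the graph contains a path $z_0,z_1,\dots$ of distinct vertices, say with $z_{i+1}=g_iz_i$ and $g_i\in F$.

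Let $(y,(h_j)_{j\geq0})$ be a cluster point of the sequence $(z_i,(g_{i+j})_{j\geq0})$ in the compact space $K\times F^{\mathbb N}$. Then $y\in Y_0$, because the points of $\Omega_1$ are isolated. The elements $a_j=h_{j-1}\cdots h_0$ are distinct, because the $z_i$ are, and they satisfy $a_jy\in K$.

The fibre $q\inv(\Gamma y)\cong\wh{\Gamma_y}$ is a quasi-compact subset of $T_0$, so it is closed. Thus $\Gamma y$ is closed and discrete, and $K\cap\Gamma y$ is finite. For $z\in K\cap\Gamma y$ choose $t_z\in\Gamma$ with $t_zy=z$, taking $t_y=1$. Consider the subgroup of $\Gamma_y$ generated by the finitely many elements $t_{gz}\inv gt_z$ with $g\in F$ and $z,gz\in K\cap\Gamma y$. It contains every $t_{a_jy}\inv a_j$, so it is infinite. Being finitely generated and virtually abelian, it has an element of infinite order. Lemma~\ref{circle} now gives $\Gamma_y\cong\ZZ$ and $q\inv(\Gamma y)=T_0$.
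\end{proof}

We are free to \emph{discard} finitely many of the sets $W_k$, that is, to replace $Y$ by their complement. This deletes finitely many $\pi_j$ and $T_j$ from the spectrum, and leaves everything above valid for the remaining indices.

\begin{claim}
After discarding finitely many $W_k$, there is a compact open set $N\subseteq Y$ with $\alpha N=N$ and $N\cap Y_0=\{y_0\}$ that has the following property. For each remaining $k$ the set $N\cap Y_k$ is finite, and the stabilizer of each of its points is abelian and properly contains $\langle\alpha\rangle$.
\end{claim}
\begin{proof}[Proof of claim]
Since $Y_0$ is closed and discrete, there is a real $f\in C_c(Y)$ whose restriction to $Y_0$ is the indicator function of $y_0$. The compact set $f\inv(1/2)$ misses $Y_0$, so finitely many $W_k$ cover it. Once these are discarded, $N=\{f>1/2\}$ is compact open. The symmetric difference of $N$ and $\alpha N$ is also compact and misses $Y_0$. Discarding again, we obtain $\alpha N=N$.

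The quotient of $B$ with spectrum $T$ is Morita equivalent to $C(T)$, so it is the algebra of compact operators on a Hilbert $C(T)$-module. The image $e$ of the projection $1_N$ therefore defines a vector bundle over $T$. Its rank at the representation induced from $\tau\in\wh{\Gamma_y}$ is
\begin{equation}\label{rank}
|N\cap\Gamma y|\cdot\dim\tau.
\end{equation}
On $T_0$ this equals $1$. Every neighborhood of $T_0$ in $T$ contains all but finitely many $T_j$, so after discarding we may assume that $e$ has rank $1$ everywhere.

Then $eu_\alpha$ is a continuous function $v\colon T\to\TT$. At the representation induced from a character $\chi$ of $\Gamma_{y_0}$ it has the value $\chi(\alpha)$, so it has degree $\pm1$ on $T_0$. Thus one of $vu\inv$ and $vu$ has a continuous logarithm on $T_0$, and hence on a neighborhood of $T_0$. By (A1), after a last discarding, $v$ has degree $\pm2$ on every remaining $T_j$ with $j\geq1$.

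Let $y\in N\cap Y_k$. By \eqref{rank}, $\Gamma_y$ is abelian and $N\cap\Gamma y=\{y\}$. As $\alpha N=N$, it follows that $\alpha\in\Gamma_y$. So the identity component of $\wh{\Gamma_y}$ is non-trivial, and it fills some $T_j$ with $j\sim k$. Distinct points $y$ lie in distinct orbits and so give distinct $j$. Hence $N\cap Y_k$ is finite. On $\wh{\Gamma_y}$ we again have $v(\chi)=\chi(\alpha)$. If $\Gamma_y$ were $\langle\alpha\rangle$, then $v$ would be injective on $T_j$, contrary to its having degree $\pm2$.
\end{proof}

Fix one of the remaining indices $k$.

\begin{claim}
After possibly replacing $\alpha$ by $\alpha\inv$, there are $z\in\Omega_k$ and $y\in N\cap Y_k$ such that $\alpha^nz\to y_0$ and $\alpha^{-n}z\to y$ as $n\to+\infty$.
\end{claim}
\begin{proof}[Proof of claim]
The space $N\cap\ov{\Omega_k}$ is compact and countable. Its non-isolated points lie in the finite set $\Phi=\{y_0\}\cup(N\cap Y_k)$, which $\alpha$ fixes pointwise. Partition the space into clopen sets $N_y\ni y$, for $y\in\Phi$. The set of points that $\alpha$ moves to a different part is compact and misses $\Phi$, so it is finite. Since $\langle\alpha\rangle$ acts freely on $\Omega_k$, each end of each $\alpha$-orbit in $N\cap\Omega_k$ eventually stays in one part $N_y$, and then converges to $y$.

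Put $M=N_{y_0}$. The partial isometry $w=1_Mu_\alpha1_M\in B_k$ lifts the unitary $1_{\{y_0\}}u_\alpha$ of the full corner $C^*(\langle\alpha\rangle)$ of $C_0(Y_0)\rtimes\Gamma$. That unitary generates $K_1$. By \eqref{ext}, $\pi_k(w)$ has non-zero index on the range of $\pi_k(1_M)$. This means that
\[|M\setminus\alpha\inv M|\neq|M\setminus\alpha M|.\]
An $\alpha$-orbit with both ends in $M$, or with neither, enters $M$ as often as it leaves. So some orbit has exactly one end in $M$.
\end{proof}

To finish, let $\beta\in\Gamma_y$. It commutes with $\alpha$, so $\alpha^{-n}\beta z=\beta\alpha^{-n}z\to y$. Because $N$ is open and $\alpha$-invariant, the whole $\alpha$-orbit of $\beta z$ lies in $N$. Because $N$ is closed,
\[\beta y_0=\lim_{n\to+\infty}\alpha^n\beta z\in N\cap Y_0=\{y_0\}.\]
Thus $\Gamma_y\subseteq\Gamma_{y_0}=\langle\alpha\rangle$, contradicting Claim~2.
\end{proof}

Note that $A$ is the crossed product of a partial action of $\ZZ$ on a countable compact space. So the coefficient algebra of a Morita enveloping action~\cite{Abadie} cannot always be made commutative, even by passing to another discrete group.

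\begin{Cor}\label{anyG}
Let $G$ be a countable group and let $t\in G$ have infinite order. There is an $E$-unitary inverse monoid $S$ with maximal group image $G$ and $\Delta(\sigma)\subseteq\langle t\rangle$ such that $C^*_r(S)$ is not Morita equivalent to any $C_0(Y)\rtimes_r\Gamma$ with $\Gamma$ discrete. If $G$ is amenable, then $C^*(S)$ is not Morita equivalent to any such $C_0(Y)\rtimes\Gamma$ either. For $G=\langle t\rangle$ one may take $S=L$.
\end{Cor}
\begin{proof}
Identify $\ZZ$ with $\langle t\rangle$ and put $S=(L_0)_G$. For $g\notin\langle t\rangle$ the set $\sigma\inv(g)$ is a singleton, so $\Delta(\sigma)\subseteq\langle t\rangle$. By \eqref{cover}, $C^*_r(S)\cong A\oplus C^*_r(G)$. The socle of $A$ is essential, while that of $C^*_r(G)$ is zero by Lemma~\ref{socle}. So the quotient of $C^*_r(S)$ by the annihilator of its socle is $A$. If $C^*_r(S)$ were Morita equivalent to a reduced crossed product, then by Lemma~\ref{socle} so would $A$ be, contrary to Theorem~\ref{nocross}.

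If $G$ is amenable, then $C^*(S)=C^*_r(S)$ is nuclear, so a full crossed product Morita equivalent to it is also reduced.
\end{proof}

\section{One-ended groups and local finiteness}
The example of Section~4 needs an element of infinite order. For torsion groups we use the expansions of Margolis and Meakin~\cite{MM}. The argument combines the local constancy of cocycles, also exploited in~\cite{BK}, with the distortion of subgraphs of a Cayley graph, studied for inverse monoids in~\cite{KSz}.

Let $H$ be a group with finite generating set $\Sigma$ and right Cayley graph $\mathcal C$. The monoid $M(H,\Sigma)$ consists of the pairs $(K,h)$, where $K$ is a finite connected subgraph of $\mathcal C$ containing the vertices $1$ and $h$. The product is $(K,h)(K',h')=(K\cup hK',hh')$. This is an $E$-unitary inverse monoid with maximal group image $H$.

Taking unions identifies its filters with the connected subgraphs $\xi$ of $\mathcal C$ that contain $1$, and $D((K,1))=\{\xi\mid K\subseteq\xi\}$. The arrows of the universal groupoid are the pairs $(h\inv,\xi)\colon\xi\to h\inv\xi$ with $h$ a vertex of $\xi$. Define the \emph{length} of such an arrow to be the distance from $1$ to $h$ inside $\xi$. The arrows of length at most $n$ form an open set, so length is bounded on compact sets.

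\begin{Prop}\label{oneend}
If $H$ has one end, then $\GG(M(H,\Sigma))$ has no proper cocycle into a discrete group.
\end{Prop}
\begin{proof}
Let $\rho$ be a cocycle into a discrete group. Then $\beta(h)=\rho(h,\mathcal C)$ is a homomorphism on $H$. Write $B(h,R)$ for the subgraph induced on the ball of radius $R$ about $h$. By continuity at $\mathcal C$, there is $R\geq1$ such that $\rho(a,\xi)=\beta(a)$ whenever $a\in\Sigma^{\pm1}$ and $\xi\supseteq B(1,R)$.

Suppose that $1=h_0,\dots,h_m=h$ is a path in $\mathcal C$ and that $\xi$ contains every $B(h_i,R)$. Factoring $(h\inv,\xi)$ into the arrows $(h_{i+1}\inv h_i,h_i\inv\xi)$ gives
\begin{equation}\label{thick}
\rho(h\inv,\xi)=\beta(h\inv).
\end{equation}

Choose a bi-infinite geodesic $(\ell_i)_{i\in\ZZ}$ with $\ell_0=1$, and put $h=\ell_{2R+1}$. The graphs
\[\xi^-=\bigcup_{i\leq0}B(\ell_i,R),\qquad\xi^+=\bigcup_{i\geq2R+1}B(\ell_i,R)\]
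are disjoint. Since $H$ has one end, for each $n$ there is a path outside $B(1,n+R)$ from $\ell_{-m}$ to $\ell_m$, for some $m>2R$. Let $\xi_n$ be the union of $\xi^-$, $\xi^+$ and the balls of radius $R$ about the vertices of this path.

By \eqref{thick}, $\rho(h\inv,\xi_n)$ is independent of $n$. But any path from $1$ to $h$ in $\xi_n$ leaves $B(1,n)$, so $(h\inv,\xi_n)$ has length greater than $n$. As the unit space is compact, $\rho$ is not proper.
\end{proof}

We can now prove the main result. The case $H=G$ determines exactly when the KS condition can be omitted altogether.

\begin{Thm}\label{main}
Let $G$ be a countable group and $H$ a subgroup. The following are equivalent.
\begin{enumerate}
\item $H$ is locally finite.
\item For every countable inverse semigroup $S$ with a locally idempotent pure homomorphism $\p\colon S\to G$ such that $\Delta(\p)\subseteq H$, the groupoid $\GG(S)$ is Morita equivalent to an action of $\ZZ\wr G$ on a locally compact space.
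\item For every countable $E$-unitary inverse monoid $S$ with maximal group image $G$ and $\Delta(\sigma)\subseteq H$, the groupoid $\GG(S)$ is Morita equivalent to an action of some discrete group on a locally compact space.
\end{enumerate}
If every torsion subgroup of $G$ is locally finite, then these are also equivalent to:
\begin{enumerate}
\item[(4)] For every $S$ as in (3), the algebra $C^*_r(S)$ is Morita equivalent to some $C_0(Y)\rtimes_r\Gamma$ with $\Gamma$ discrete.
\end{enumerate}
\end{Thm}
\begin{proof}
Theorem~\ref{positive} shows that (1) implies (2). Clearly (2) implies (3), and (3) implies (4). By Corollary~\ref{anyG}, (4) implies that $H$ is a torsion group. This proves the last assertion.

It remains to show that (3) fails when $H$ contains an infinite torsion subgroup $H_0$ with a finite generating set $\Sigma$. By Stallings' theorem~\cite{Stallings}, a finitely generated group with more than one end splits non-trivially over a finite subgroup, and so has an element of infinite order. Hence $H_0$ has one end.

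Adjoin a zero to $M(H_0,\Sigma)$ to obtain $M^0$, and put $S=(M^0)_G$. As in Corollary~\ref{anyG}, $\Delta(\sigma)\subseteq H_0$. By \eqref{cover}, $\GG(M(H_0,\Sigma))$ is the reduction of $\GG(S)$ to a closed set. Propositions~\ref{oneend} and~\ref{criterion} show that $S$ violates (3).
\end{proof}

We do not know whether (4) implies (1) for torsion subgroups $H$ in general.

\section{Locally compact groups}
The discreteness of $\Gamma$ is essential in Theorem~\ref{nocross}. Let $\ZZ$ act on $\RR$ by change of sign.

\begin{Prop}
The groupoid $\GG_c(L_0)$ is Morita equivalent to an action of $\RR\rtimes\ZZ$. So some crossed product $C_0(Y)\rtimes(\RR\rtimes\ZZ)$ of type~I is not Morita equivalent to any crossed product of a commutative $C^*$-algebra by a discrete group.
\end{Prop}
\begin{proof}
Define a continuous function on $X\setminus\{p\}$ by $f(k,\infty)=k$ and
\[f(k,n)=k+k\inv\log(1+\max(0,-n)).\]
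As $x\to p$ we have $f(x)\to\infty$, while $f(m\cdot x)-f(x)\to0$ for each $m\in\ZZ$. Put $b(m,x)=f(m\cdot x)-(-1)^mf(x)$ for $x\neq p$, and $b(m,p)=0$ for even $m$. Then $(m,x)\mapsto(b(m,x),m)$ is a faithful cocycle into $\RR\rtimes\ZZ$. It is proper because, for odd $m$, $b(m,x)\to\infty$ as $x\to p$. Now apply Proposition~\ref{criterion} and Theorem~\ref{nocross}.
\end{proof}

Adding isotropy to the example excludes locally compact groups as well. We need two facts about a locally compact group $\Gamma$ with identity component $\Gamma^\circ$.
\begin{itemize}
\item If $\Gamma/\Gamma^\circ$ is compact, then $\Gamma$ has a largest compact normal subgroup, and the quotient by it is a Lie group. This is a standard consequence of the Gleason-Yamabe theorem and the conjugacy of maximal compact subgroups~\cite{MZ}.
\item If $\Gamma$ is totally disconnected, then Willis's scale function $s\colon\Gamma\to\{1,2,\dots\}$ is continuous and satisfies $s(a^n)=s(a)^n$ for $n\geq1$. Moreover, $s(a)=s(a\inv)=1$ if and only if $a$ normalizes a compact open subgroup~\cite{Willis}.
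\end{itemize}

\begin{Thm}\label{lc}
There is a countable $E$-unitary inverse monoid $S$ with abelian maximal group image such that $\GG(S)$ is not Morita equivalent to $\Gamma\ltimes Y$ for any action of a second countable locally compact group $\Gamma$ on a locally compact space $Y$.
\end{Thm}
\begin{proof}
Let $P$ be the increasing union of the groups $P_k=(\ZZ/2)^k$. Put $G=\mathbb Q\times P$, written multiplicatively, and let $t$ be the generator $1$ of $\ZZ\leq\mathbb Q$. Form a compact space $X'$ by adding to $X$ a sequence of isolated points $o_k$ converging to $p$. Define a partial action of $G$ on $X'$ as follows.
\begin{itemize}
\item At $p$ only $\ZZ$ is defined, and it fixes $p$.
\item At $o_k$ only $\mathbb Q$ is defined, and it fixes $o_k$.
\item On $\{k\}\times(\ZZ\cup\{\infty\})$ only $\ZZ\times P_k$ is defined. Here $\ZZ$ acts by translation and $P_k$ acts trivially.
\end{itemize}

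Let $S$ consist of the pairs $(g,V)$, where $V$ is a possibly empty compact open subset of the domain of $g$, with product $(h,W)(g,V)=(hg,g\inv(W\cap gV))$. This is a countable $E$-unitary inverse monoid with maximal group image $G$. The points of $X'$ determine a closed invariant set of filters, and the reduction of $\GG(S)$ to this set is $G\ltimes X'$. By Proposition~\ref{criterion}, it suffices to show that no cocycle $\rho\colon G\ltimes X'\to\Gamma$ is proper.

Each $\rho(t,o_k)$ has roots of all orders. So it and its inverse have scale $1$ in $\Gamma/\Gamma^\circ$, and by continuity the same holds for $a_0=\rho(t,p)$. Thus $a_0$ normalizes an open subgroup $U$ with $U/\Gamma^\circ$ compact. Write $U=K\Gamma^\circ$ with $K$ compact. Let $D$ be the dimension of the quotient of $\Gamma^\circ$ by its largest compact normal subgroup. Choose $k>D$ so large that $\rho(t,(k,n))\in Ua_0$ for all $n\in\ZZ\cup\{\infty\}$.

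Put $a=\rho(t,(k,\infty))$, and $\beta(v)=\rho(v,(k,\infty))$ for $v\in P_k$. Then $a$ normalizes $U$ and commutes with $\beta(P_k)$. Let
\[U'=\bigcap_{v\in P_k}\beta(v)U\beta(v)\inv.\]
Let $N$ be the normalizer of $U'$, and $C$ the largest compact normal subgroup of $U'$. The subgroup $N$ is open and contains $a$, $\beta(P_k)$ and $\Gamma^\circ$. The quotient $N/C$ is a Lie group of dimension at most $D$. Since $P_k$ has no faithful real representation of dimension less than $k$, some $v\neq1$ in $P_k$ acts trivially on the Lie algebra of $N/C$. So $\beta(v)C$ centralizes $(N/C)^\circ$.

For large $n$, the element $\rho(v,(k,n))$ lies in $N$. Its image in $N/C$ is $(\beta(v)C)\varepsilon_n$, where $\varepsilon_n\in(N/C)^\circ$ and $\varepsilon_n\to1$. As $v^2=1$, we get $\varepsilon_n^2=1$. A Lie group has no small subgroups, so we can fix $n$ with $\rho(v,(k,n))\in\beta(v)C$.

For $m\geq0$ put $\gamma_m=(t^{-m},(k,n))$. Then
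\[(v,(k,n-m))=\gamma_m\,(v,(k,n))\,\gamma_m\inv,\qquad\rho(\gamma_m)\in Ua^{-m}=K\Gamma^\circ a^{-m}.\]
Conjugation by $a$ and by elements of $\Gamma^\circ$ preserves the coset $\beta(v)C$. Hence every $\rho(v,(k,n-m))$ lies in the compact set $K\beta(v)CK\inv$. But the arrows $(v,(k,n-m))$ have no convergent subsequence, because $(k,n-m)\to p$ and $v$ is not defined at $p$. Thus $\rho$ is not proper.
\end{proof}

Theorem~\ref{lc} concerns groupoids. We do not know whether the $C^*$-algebra of every $E$-unitary inverse semigroup is Morita equivalent to a crossed product of a commutative $C^*$-algebra by some locally compact group.

\begin{thebibliography}{99}

\bibitem{Abadie} F.~Abadie, \emph{Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. 197 (2003), 14--67.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

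\bibitem{BK} A.~Buss and J.~Kranz, \emph{On groupoids beyond partial actions, inner amenability, and models for Kirchberg algebras}, arXiv:2604.17921.

\bibitem{Exel} R.~Exel, \emph{Inverse semigroups and combinatorial $C^*$-algebras}, Bull. Braz. Math. Soc. 39 (2008), 191--313.

\bibitem{Gootman} E.~C. Gootman, \emph{The type of some $C^*$ and $W^*$-algebras associated with transformation groups}, Pacific J. Math. 48 (1973), 93--106.

\bibitem{KSz} M.~Kambites and N.~Szak\'acs, \emph{The large scale geometry of inverse semigroups and their maximal group images}, arXiv:2501.06285.

\bibitem{KS} M.~Khoshkam and G.~Skandalis, \emph{Regular representation of groupoid $C^*$-algebras and applications to inverse semigroups}, J. Reine Angew. Math. 546 (2002), 47--72.

\bibitem{Li} X.~Li, \emph{$K$-theory for semigroup $C^*$-algebras and partial crossed products}, Comm. Math. Phys. 390 (2022), 1--32.

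\bibitem{MM} S.~W. Margolis and J.~C. Meakin, \emph{$E$-unitary inverse monoids and the Cayley graph of a group presentation}, J. Pure Appl. Algebra 58 (1989), 45--76.

\bibitem{Michael} E.~Michael, \emph{Selected selection theorems}, Amer. Math. Monthly 63 (1956), 233--238.

\bibitem{MS} D.~Milan and B.~Steinberg, \emph{On inverse semigroup $C^*$-algebras and crossed products}, Groups Geom. Dyn. 8 (2014), 485--512; numbering as in arXiv:1104.2304.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{MRW} P.~S. Muhly, J.~N. Renault and D.~P. Williams, \emph{Equivalence and isomorphism for groupoid $C^*$-algebras}, J. Operator Theory 17 (1987), 3--22.

\bibitem{Paterson} A.~L.~T. Paterson, \emph{Groupoids, inverse semigroups, and their operator algebras}, Birkh\"auser, 1999.

\bibitem{SW} A.~Sims and D.~P. Williams, \emph{Renault's equivalence theorem for reduced groupoid $C^*$-algebras}, J. Operator Theory 68 (2012), 223--239.

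\bibitem{Stallings} J.~Stallings, \emph{Group theory and three-dimensional manifolds}, Yale Univ. Press, 1971.

\bibitem{Thoma} E.~Thoma, \emph{Eine Charakterisierung diskreter Gruppen vom Typ I}, Invent. Math. 6 (1968), 190--196.

\bibitem{Williams} D.~P. Williams, \emph{Crossed products of $C^*$-algebras}, Amer. Math. Soc., 2007.

\bibitem{Willis} G.~Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. 300 (1994), 341--363.

\end{thebibliography}
\end{document}
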